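\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\numberwithin{equation}{section}

\newtheoremstyle{titled}{9pt}{6pt}{\normalfont}{}{\bfseries}{}{\newline}
  {\thmname{#1}\thmnumber{ #2}\thmnote{: #3}}
\theoremstyle{titled}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\Rs}{R_{\mathrm s}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\underline{Step #1:}\ }

\title{Helmholtz's problem in a corner with a thin layer:\\
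a short proof of the asymptotic expansion at any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent One side of a Dirichlet sector carries a layer of thickness $\varepsilon$, and the tip is perturbed at the same scale. Baudet proved that the solution of the Helmholtz equation with absorption has an expansion at any order in powers of $\varepsilon$ and $\ln\varepsilon$. We give a short self-contained proof for every angle, with the same hypotheses and error estimates and with a recursive construction of the terms. The far and corner expansions are built from one combination of explicit modes, so there are no matching conditions to derive. The analysis uses Fourier sine series, energy estimates and elliptic regularity at a flat boundary.
\end{abstract}

\section{Introduction}

\subsection{Motivations and setting of the problem}

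A thin coating is expensive to mesh, so in acoustics and electromagnetism it is often replaced by an expansion with respect to its thickness. Where the coating ends, the terms of this expansion become more singular at each order. Baudet \cite{Bau24,Bau26} obtained the complete expansion in this situation. Our purpose is to prove his theorem by simpler means.

Let $\Theta\in(0,2\pi)$. The sector $\Omega:=\{r>0,\ 0<\theta<\Theta\}$ has the sides $\Gamma:=\{\theta=0\}$ and $\Sigma_\Omega:=\{\theta=\Theta\}$. The reference layer $\Lambda:=(0,\infty)\times(-1,0)$ has the bottom side $\Sigma_\Lambda$. We are given an open set $\Omega_1\subset\R^2$ and measurable functions $\mu,\rho$ on $\Omega_1$, bounded above and below by positive constants. Outside some disc, $\Omega_1$ is $\Omega\cup\Gamma\cup\Lambda$, and $(\mu,\rho)$ is a constant $(\mu_0,\rho_0)$ in $\Omega$ and a constant $(\mu_1,\rho_1)$ in $\Lambda$. No regularity is assumed inside the disc. For $\omega\in\CC\setminus\R$ and $\varepsilon>0$, set
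\[
\Omega_\varepsilon:=\varepsilon\Omega_1,\qquad
A_\varepsilon v:=\dv\big(\mu(\cdot/\varepsilon)\nabla v\big)+\omega^2\rho(\cdot/\varepsilon)\,v .
\]
For $a,b\ge0$ we have $|\Im(\bar\omega(a-\omega^2b))|=|\Im\omega|\,(a+|\omega|^2b)$. By the Lax--Milgram theorem, $A_\varepsilon$ is therefore an isomorphism from $H^1_0(\Omega_\varepsilon)$ to $H^{-1}(\Omega_\varepsilon)$, and
\begin{equation}\label{eq:stab}
\|v\|_{H^1(\Omega_\varepsilon)}\le C\,\|A_\varepsilon v\|_{H^{-1}(\Omega_\varepsilon)}
\end{equation}
with $C$ independent of $\varepsilon$. Let $f\in H^{-1}(\Omega)\setminus\{0\}$ be supported at a positive distance from $\Gamma$. For small $\varepsilon$ it acts on $H^1_0(\Omega_\varepsilon)$, and we study the solution $u_\varepsilon\in H^1_0(\Omega_\varepsilon)$ of $A_\varepsilon u_\varepsilon=f$.

\textbf{Notations:}
\begin{itemize}
\item $\N:=\{0,1,\dots\}$, $\tau:=\pi/\Theta$, $\PP:=\N+\tau\N$, $D^\pm:=\{\pm\tau,\pm2\tau,\dots\}$ and $D:=D^+\cup D^-$. Families indexed by $\PP$ or $\N$ are extended by $0$ to all other indices.
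\item $k_i:=\omega\sqrt{\rho_i/\mu_i}$ for $i=0,1$, and $\Rs:=\operatorname{dist}(0,\operatorname{supp}f)$.
\item $\Pi$ is obtained by gluing disjoint copies of $\Omega$ and $\Lambda$ along $\Gamma$. The coordinates $(x,Y)$ of $\Lambda$ are also written $(r,\theta)$, so that $r$ and $\theta$ are defined on all of $\Pi$.
\item We fix $R_0\ge1$ so large that $y=\varepsilon Y$ identifies $\Pi\cap\{r>\varepsilon R_0/2\}$ with an unperturbed part of $\Omega_\varepsilon$. On $\Omega_\varepsilon$, the letter $r$ denotes this coordinate where it exceeds $\varepsilon R_0$, and the constant $\varepsilon R_0$ elsewhere. Thus $|\nabla r|\le1$. The parts of $\Lambda$ and $\Gamma$ where $r>R_0$ are $\Lambda_0$ and $\Gamma_0$.
\item $\chi$ is smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. We set $\chi_R:=\chi(r/R)$ for $0<R<\infty$, $\chi_0:=\chi_{\Rs/2}$ and $\chi_\infty:=1-\chi_{4R_0}$.
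\end{itemize}

\subsection{State of the art}

For a smooth coating, only integer powers of $\varepsilon$ occur \cite{BL96}. A corner produces the exponents of $\PP$ and logarithms. For Poisson's equation this was established at any order in \cite{CCDV06}; see \cite{DSS15} for periodic layers. The Helmholtz case is the main result of \cite{Bau24}, and its proof fills Chapters 3 to 5 of the thesis \cite{Bau26}. That proof develops a calculus of formal series, computes in a basis of singularities the conditions under which the far and corner expansions agree, and shows that half of these conditions imply the others. It then obtains the behavior of the fields from Kondrat'ev's theory, using weighted regularity of all orders for the transmission problem. We know of no other proof.

We keep from \cite{Bau26} the domain $\Pi$, the spaces $\A$, the layer formula \eqref{eq:layer} and the gluing at distance $\sqrt\varepsilon$. The Bessel recurrences are used in \cite[Proposition 6.1.7]{Bau26} to describe non-resonant singularities once the expansion is known. Bessel series are also classical for impedance wedges \cite{ON99}. We make them the starting point, and we treat resonances by varying the exponent, as in the method of Frobenius (see \cite{CD94} for corners). Arranging two expansions as the rows and columns of one table goes back to Il'in \cite{Ili92}. The exchange of growing and decaying modes between two limit problems is familiar for perturbed cones without a layer \cite{MNP00,CDDM24}. The iteration of Section~\ref{sec:corner} is in the spirit of large-scale regularity theory \cite{AL87,JRS22}.

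\subsection{Statement of the main result}

Let $\log\zeta:=\ln r+\ii(\theta-\Theta)$ in $\Omega$. For $s\in\R$, the space $\A_s(\Omega)$ of singularities of \emph{degree} $s$ is the complex span of the functions
\begin{equation}\label{eq:A}
\Im\big[\zeta^{s-k}\,\bar\zeta^{k}\log^i\zeta\big]
=\partial_\nu^i\big[r^{\nu+2k}\sin\nu(\theta-\Theta)\big]_{\nu=s-2k},\qquad i,k\in\N,
\end{equation}
and $\A(\Omega):=\bigoplus_s\A_s(\Omega)$. For $d\in D$, let $\phi_d:=r^d\sin d(\theta-\Theta)$, extended by $0$ in $\Lambda$. Fix any linear form $\sigma_d$ on $\A(\Omega)$ such that $\sigma_d(\phi_d)=1$ and $\sigma_d=0$ in degrees other than $d$, for instance the one of \cite{Bau26}. For a function $u$ on $\Omega$ and $\varphi\in\A(\Omega)$, we put $\sigma_d(u):=\sigma_d(\varphi)$ in two cases: when $d<0$ and $u-\chi_0\varphi\in H^1(\Omega)$, and when $d>0$ and $u-\varphi=o(r^d)$ at the corner. This does not depend on $\varphi$. Indeed, a function with leading term $g(\theta)\,r^s\ln^ir$ is not $o(r^s)$, and if $s<0$ it is not in $L^m$ for large finite $m$, hence not in $H^1$.

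\begin{theorem}[asymptotic expansion of $u_\varepsilon$]\label{th:main}
There is a family $(u_{p,\ell})_{p\in\PP,\ell\in\N}$ in $H^1(\Omega)+\chi_0\A(\Omega)$, with finitely many non-zero members for each $p$, which has the following properties.
\begin{enumerate}
\item Let $P\ge0$, and let $\ell_P$ be the largest $\ell$ such that $u_{P,\ell}\ne0$, or $0$ if there is none. There are $C,\varepsilon_0>0$ such that, for $0<\delta\le1$ and $0<\varepsilon\le\min(\delta^2,\varepsilon_0)$,
\begin{equation}\label{eq:main}
\Big\|u_\varepsilon-\sum_{p<P}\sum_\ell\varepsilon^p\ln^\ell\!\varepsilon\;u_{p,\ell}\Big\|_{H^1(\Omega\cap\{r>\delta\})}
\le C\,\Big(\frac\varepsilon\delta\Big)^P(1+|\ln\varepsilon|)^{\ell_P}.
\end{equation}
In particular, for fixed $\delta>0$, the sum over $p\le P$ leaves an error $o(\varepsilon^P)$.
\item Write $\tan s=\sum_nT_ns^{2n+1}$. There are numbers $\kappa_{d,d',j,\ell}$, independent of $f$, such that each $u_{p,\ell}$ is the unique solution in $H^1(\Omega)+\chi_0\A(\Omega)$ of
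\begin{equation}\label{eq:rec}
\left\{\begin{aligned}
\mu_0(\Delta+k_0^2)u_{p,\ell}&=\delta_{p,0}\,\delta_{\ell,0}\,f&&\text{in }\Omega,\\
u_{p,\ell}&=0&&\text{on }\Sigma_\Omega,\\
u_{p,\ell}&=\frac{\mu_0}{\mu_1}\sum_{n\in\N}T_n\,(\partial_x^2+k_1^2)^n\partial_yu_{p-1-2n,\ell}&&\text{on }\Gamma,\\
\sigma_d(u_{p,\ell})&=\sum_{d'\in D^+}\sum_{j\in\N}\sum_{\ell'\le\ell}\kappa_{d,d',j,\ell-\ell'}\;\sigma_{d'}(u_{p+d-d'-2j,\ell'})&&\text{for }d\in D^-.
\end{aligned}\right.
\end{equation}
The sums are finite and involve only orders smaller than $p$.
\end{enumerate}
\end{theorem}

\textbf{Remark:} Point 1 corresponds to Theorems 5.4.3 and 5.4.5 of \cite{Bau26}, and point 2 to Theorem 5.3.8. An expansion in the scale $\varepsilon^p\ln^\ell\varepsilon$ is unique, so the $u_{p,\ell}$ are Baudet's far fields. Our corner condition contains only positive $d'$. It thus has the reduced form of \cite[Proposition 9.2.5]{Bau26}, and its coefficients are given by \eqref{eq:kappa}, in place of the formula with matching coefficients used there.

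\subsection{Summary of the method}

We build explicit solutions $\sum_n\varepsilon^n\Phi_{d,n}$, $d\in D$, of the equations of the coated sector. We then require both expansions to behave like the \emph{same} combination $\sum a_{d,p}\,\varepsilon^{p+n}\Phi_{d,n}$ for $\varepsilon\ll r\ll1$. The corner problem selects the amplitudes with $d<0$, and the far problem selects those with $d>0$.
\begin{itemize}
\item Section~\ref{sec:modes} gives the modes by one formula, valid for rational and irrational $\tau$.
\item Section~\ref{sec:corner} treats the corner. Poincar\'e's inequality across the layer gains half a power of $r$ on $\Gamma$, and a sine series carries this gain to the sector. Only first derivatives are estimated.
\item Section~\ref{sec:far} treats the far fields. The modes are exact solutions, so subtracting the known ones leaves a homogeneous Dirichlet problem near the corner, solved by separation of variables.
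\item Section~\ref{sec:error} glues the two expansions.
\end{itemize}
Logarithms of $\varepsilon$ are stored in an indeterminate $\lambda$. From Section~\ref{sec:corner} on, fields and amplitudes are polynomials in $\lambda$, and their equations and estimates are meant coefficient by coefficient. We set $\lambda=\ln\varepsilon$ only in Section~\ref{sec:error}.

\section{Construction of the modes using Bessel functions}\label{sec:modes}

Let $(v_p)$ be functions on $\Pi$. The series $\sum_p\varepsilon^pv_p$, with $Y=y/\varepsilon$ in the layer, formally solves the homogeneous problem when
\begin{subequations}\label{eq:sys}
\begin{align}
&(\Delta+k_0^2)v_p=0\ \text{ in }\Omega,\qquad v_p=0\ \text{ on }\Sigma_\Omega,\label{eq:sysa}\\
&\partial_Y^2v_p=-(\partial_x^2+k_1^2)v_{p-2}\ \text{ in }\Lambda,\qquad
\mu_1\partial_Yv_p|_{Y=0^-}=\mu_0\partial_yv_{p-1}|_{y=0^+},\qquad v_p=0\ \text{ on }\Sigma_\Lambda,\label{eq:sysb}\\
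&v_p\text{ is continuous across }\Gamma.\label{eq:sysc}
\end{align}
\end{subequations}
Define polynomials $\mathcal U_n$ by $\sum_n\mathcal U_n(Y)s^{2n+1}=\frac{\mu_0}{\mu_1}\frac{\sin s(Y+1)}{\cos s}$. They satisfy $\mathcal U_n''=-\mathcal U_{n-1}$, $\mu_1\mathcal U_n'(0)=\mu_0\delta_{n,0}$ and $\mathcal U_n(-1)=0$. By induction on $p$, the equations \eqref{eq:sysb} are thus equivalent to
\begin{equation}\label{eq:layer}
v_p(x,Y)=\sum_{n\in\N}\mathcal U_n(Y)\,(\partial_x^2+k_1^2)^n\partial_yv_{p-1-2n}(x,0^+)\quad\text{in }\Lambda.
\end{equation}
Note that $\mathcal U_n(0)=\frac{\mu_0}{\mu_1}T_n$.

We use the following properties of the Bessel functions \cite[Chapter III]{Wat44}, where $\nu!$ is the Gamma function at $\nu+1$. For $z\notin(-\infty,0]$, the functions
\begin{equation}\label{eq:JY}
J_\nu(z)=\sum_{k\in\N}\frac{(-1)^k(z/2)^{\nu+2k}}{k!\,(\nu+k)!},\qquad
Y_\nu(z)=\frac{J_\nu(z)\cos\nu\pi-J_{-\nu}(z)}{\sin\nu\pi}
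\end{equation}
are entire in $\nu$ and solve Bessel's equation. Both $Z=J$ and $Z=Y$ satisfy $\frac{2\nu}zZ_\nu=Z_{\nu-1}+Z_{\nu+1}$ and $2Z_\nu'=Z_{\nu-1}-Z_{\nu+1}$. If $d$ is a negative integer, $z^{-d}Y_d(z)$ has a non-zero limit at $z=0$. Bounding the series term by term also gives
\begin{equation}\label{eq:Jbound}
\big|\nu!\,(z/2)^{-\nu}J_\nu(z)-1\big|\le\exp\Big(\frac{|z|^2}{4(\Re\nu+1)}\Big)-1\qquad\text{for }\Re\nu\ge0.
\end{equation}
Given $d\in D$, we take $Z:=Y$ if $d$ is a negative integer and $Z:=J$ otherwise. We choose $\gamma_d$ so that $r^{-d}\gamma_dZ_d(k_0r)\to1$ as $r\to0$. For $d>0$, this means $\gamma_d=d!\,(k_0/2)^{-d}$.

Let $\A_s$ be the space of continuous functions on $\Pi$ which vanish on $\Sigma_\Lambda$, belong to $\A_s(\Omega)$ in $\Omega$, and equal $x^s$ times a polynomial in $(\ln x,Y)$ in $\Lambda$.

\begin{proposition}[the modes]\label{prop:modes}
For each $d\in D$, the system \eqref{eq:sys} has a solution $(\Phi_{d,n})_{n\in\N}$ with the following properties.
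\begin{enumerate}
\item $\Phi_{d,0}=\gamma_dZ_d(k_0r)\sin d(\theta-\Theta)$ in $\Omega$, and $\Phi_{d,0}=0$ in $\Lambda$.
\item In each of $\Omega$ and $\Lambda$, $r^{n-d}\Phi_{d,n}$ is a polynomial in $\ln r$ whose coefficients are entire functions of $(r^2,\theta)$. Expanding them in $r^2$ gives
\[
\Phi_{d,n}=\sum_{j\in\N}\varphi_{d,n,j}\qquad\text{with }\varphi_{d,n,j}\in\A_{d-n+2j}\text{ and }\varphi_{d,0,0}=\phi_d.
\]
\item For $n,i,k\in\N$ and $R>0$, there is $C$ such that $|\partial_r^i\partial_\theta^k\Phi_{d,n}|\le Cd^C\,r^{d-n-i-1}$ in $\Omega$ and in $\Lambda$, for all $d\ge n+i+1$ and $r\le R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 We first work with a free complex exponent $\nu$. Let $z_\nu(r):=Z_\nu(k_0r)$ and $E_\nu:=z_\nu(r)\sin\nu(\theta-\Theta)$. The function $E_\nu$ satisfies \eqref{eq:sysa}. Since $\partial_y=r^{-1}\partial_\theta$ on $\Gamma$, we have there
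\begin{equation}\label{eq:shift}
E_\nu=-\sin(\nu\Theta)\,z_\nu,\qquad
\partial_yE_\nu=\tfrac{k_0}2\cos(\nu\Theta)\,(z_{\nu-1}+z_{\nu+1}),\qquad
\partial_xz_\nu=\tfrac{k_0}2\,(z_{\nu-1}-z_{\nu+1}).
\end{equation}
Let $v_0^\nu$ be $E_\nu$ in $\Omega$ and $0$ in $\Lambda$. For $n\ge1$, with $m$ running over $\{-n,-n+2,\dots,n\}$, set
\begin{equation}\label{eq:vn}
v_n^\nu:=\sum_mQ_{n,m}(Y)\,z_{\nu+m}(x)\ \text{ in }\Lambda,\qquad
v_n^\nu:=-\sum_m\frac{Q_{n,m}(0)}{\sin((\nu+m)\Theta)}\,E_{\nu+m}\ \text{ in }\Omega.
\end{equation}
This satisfies \eqref{eq:sysa} and \eqref{eq:sysc} for any polynomials $Q_{n,m}$. We choose them by induction on $n$. By \eqref{eq:shift}, the right-hand sides of \eqref{eq:sysb} are combinations of the same $z_{\nu+m}$ with polynomial coefficients, so \eqref{eq:sysb} is solved by integrating twice in $Y$. The coefficients of $Q_{n,m}$ are rational functions of $e^{\ii\nu\Theta}$. Thus $v^\nu_n$ is meromorphic in $\nu$, and $(v_n^\nu)_n$ satisfies all of \eqref{eq:sys} except the continuity of $v_0^\nu$.

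\step2 We take the constant term of the Laurent series at $\nu=d$:
\begin{equation}\label{eq:mode}
\Phi_{d,n}:=\frac{\gamma_d}{2\pi\ii}\oint_{|\nu-d|=\varrho}\frac{v_n^\nu}{\nu-d}\,\mathrm d\nu\qquad(\varrho>0\text{ small}).
\end{equation}
The equations of Step 1 are linear and do not involve $\nu$, so they pass to $\Phi_{d,n}$. Moreover $\Phi_{d,0}=\gamma_dv_0^d$ is continuous, because $\sin d\Theta=0$. This proves \eqref{eq:sys} and point 1.

By \eqref{eq:JY} and \eqref{eq:vn}, $\Phi_{d,n}$ is a finite combination of $\nu$-derivatives of $J_\nu(k_0r)\sin\nu(\theta-\Theta)$ in $\Omega$, and of $\nu$-derivatives of $J_\nu(k_0x)$ times polynomials in $Y$ in $\Lambda$. They are taken at $\nu=d+m$ and, if $d$ is a negative integer, also at $\nu=-d-m$. All these values lie in $d-n+2\N$. Point 2 follows from the series of $J_\nu$ and from \eqref{eq:A}. Each $\varphi_{d,n,j}$ inherits the continuity and the Dirichlet conditions, by identification of the powers of $r$ and $\ln r$.

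\step3 Since $e^{\ii d\Theta}=\pm1$, each coefficient in \eqref{eq:vn}, as a function of $\nu-d$, takes at most two forms when $d$ varies. We can therefore choose $\varrho<1$ independent of $d$, and these coefficients are then bounded on the circle uniformly in $d$. The sines $\sin(\nu+m)(\theta-\Theta)$ are bounded there too, and each $\partial_\theta$ costs at most a factor $Cd$. By \eqref{eq:shift}, each $\partial_r$ shifts the order by $\pm1$. It remains to bound $\gamma_dJ_{\nu'}(k_0r)$ for $|\nu'-d|\le n+i+1$. By \eqref{eq:Jbound} and Stirling's formula, its modulus is at most $C\,|d!/\nu'!|\,r^{\Re\nu'}\le Cd^Cr^{d-n-i-1}$.
\end{proof}

\textbf{Example:} For $\Theta=\pi$, we find $v_1^\nu=\frac{\mu_0k_0}{2\mu_1}\cot(\nu\pi)(E_{\nu-1}+E_{\nu+1})$ in $\Omega$. Hence $\Phi_{d,1}=\gamma_d\frac{\mu_0k_0}{2\pi\mu_1}\,\partial_\nu(E_{\nu-1}+E_{\nu+1})|_{\nu=d}$ there. The derivative in $\nu$ is what produces $\ln r$.

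\section{Construction of the corner profiles}\label{sec:corner}

This section takes place in $\Omega_1$, and $L:=\dv(\mu\nabla\,\cdot\,)$. We rescale the modes, solve a model problem for $L$, and deduce the profiles. The source $f$ plays no role.

\subsection{The modes at the scale of the corner}

For $\varphi\in\A_s[\lambda]$, let $\tilde\varphi\in\A_s[\lambda]$ be obtained by replacing $\ln r$ with $\ln r+\lambda$. This operation is invertible, $\CC[\lambda]$-linear and commutes with derivatives. It describes the change of scale:
\begin{equation}\label{eq:scale}
\varphi(r,\theta)=\varepsilon^s\,\tilde\varphi(r/\varepsilon,\theta)\qquad\text{when }\lambda=\ln\varepsilon.
\end{equation}
A \emph{series} is a formal sum $W=\sum_sW_s$ with $W_s\in\A_s[\lambda]$ which has, for every $M$, finitely many terms of degree $s\ge-M$. Its truncations $W^M:=\chi_\infty\sum_{s\ge-M}W_s$ are functions on $\Omega_1$. We use two definitions.
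\begin{itemize}
\item $S\sim W$ means that, for every $\beta$, we have $r^\beta(S-W^M)\in H^1_0(\Omega_1)$ for all large $M$.
\item $W$ \emph{solves $LS=F$ at infinity} if, for every $\beta$ and all large $M$,
\begin{equation}\label{eq:atinf}
F-LW^M=G+g\,\delta_{\Gamma_0}\qquad\text{with }r^\beta G\in L^2(\Omega_1)\text{ and }r^\beta g\in L^2(\Gamma_0).
\end{equation}
Here $\delta_{\Gamma_0}$ is the length measure on $\Gamma_0$.
\end{itemize}
The modes yield the series $\Phi^\infty_{d,j}:=\sum_{n\in\N}\tilde\varphi_{d,n,j}$, whose terms have degrees in $d+2j-\N$.

\begin{lemma}[equations of the rescaled modes]\label{lem:formal}
Let $b_{d,j}\in\CC[\lambda]$ vanish when $d$ or $j$ exceeds some bound. If $S'\sim\sum b_{d,j}\Phi^\infty_{d,j-1}$, then $\sum b_{d,j}\Phi^\infty_{d,j}$ solves $LS=-\omega^2\rho S'$ at infinity. In particular, any series $\sum_{d\in D^-}b_d\Phi^\infty_{d,0}$ solves $LS=0$ at infinity.
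\end{lemma}

\begin{proof}
Drop the index $d$. The terms of equal degree in \eqref{eq:sys} give, in $\Omega$, in $\Lambda$ and on $\Gamma$ respectively,
\[
\Delta\varphi_{n,j}=-k_0^2\varphi_{n,j-1},\qquad
\partial_Y^2\varphi_{n,j}+\partial_x^2\varphi_{n-2,j}=-k_1^2\varphi_{n-2,j-1},\qquad
\mu_1\partial_Y\varphi_{n,j}|_{0^-}=\mu_0\partial_y\varphi_{n-1,j}|_{0^+}.
\]
The $\tilde\varphi_{n,j}$ satisfy the same identities. As $y=Y$ in $\Omega_1$, this says that $L\Phi^\infty_{d,j}=-\omega^2\rho\,\Phi^\infty_{d,j-1}$ degree by degree, with no jump of the flux on $\Gamma$. No operator here raises the degree. Truncating both sides at $M$ therefore leaves, in $\Omega$, in $\Lambda$ and on $\Gamma$, finitely many terms of degree $<-M$, and bounded terms of bounded support due to $\chi_\infty$. Together with the definition of $\sim$, this gives \eqref{eq:atinf}.
\end{proof}

\subsection{Asymptotic behavior for a model problem}

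Every $v\in\mathcal C_c^\infty(\Omega_1)$ satisfies
\begin{equation}\label{eq:hardy}
\|v/r\|_{L^2(\Omega_1)}+\|v\|_{L^2(\Lambda_0)}+\|v\|_{L^2(\Gamma_0)}\le C\,\|\nabla v\|_{L^2(\Omega_1)}.
\end{equation}
For the first term, extend $v$ by $0$. It vanishes on the half-line $\Sigma_\Omega\cap\{r\ge R_0\}$, so Poincar\'e's inequality applies on each circle centered at the end of this half-line. For the other two terms, use Poincar\'e's inequality on the vertical segments of the layer. Hence \eqref{eq:hardy} holds in the completion $V$ of $\mathcal C_c^\infty(\Omega_1)$ for $\|\nabla\cdot\|_{L^2}$.

\begin{lemma}[decay in the bare sector]\label{lem:sector}
Let $0\le\beta<\gamma$ with $\gamma\notin D$. Let $w$ be $H^1$ on bounded subsets of $\Omega$, and zero for $r<1$ and on $\Sigma_\Omega$. Assume that $r^{\beta-1}w$ and $r^{\gamma+1}\Delta w$ are in $L^2(\Omega)$, and that $r^{\gamma-1/2}w\in L^2(\Gamma)$. Then there are numbers $c_d$ such that
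\[
r^{\gamma-1}\Big(w-\sum_{d\in D\cap(-\gamma,-\beta)}c_d\,\phi_d\Big)\in L^2(\Omega).
\]
\end{lemma}

\begin{proof}
Let $t:=\ln r$ and $h:=r^2\Delta w=(\partial_t^2+\partial_\theta^2)w$. The assumptions say that $e^{\beta t}w$, $e^{\gamma t}h$ and $e^{\gamma t}w|_{\theta=0}$ are square integrable in these variables. For $d\in D^+$, let $w_d(t):=\int_0^\Theta w\sin(d\theta)\,\mathrm d\theta$, and define $h_d$ likewise. Integration by parts gives, in distributions on $\R$,
\[
w_d''-d^2w_d=g_d:=h_d-d\,w|_{\theta=0}.
\]
For real $\xi$ we have $|(\ii\xi-\gamma)^2-d^2|\ge|\gamma^2-d^2|$. The Fourier transform thus provides a solution $v_d$ of the same equation with $\|e^{\gamma t}v_d\|_{L^2}\le|\gamma^2-d^2|^{-1}\|e^{\gamma t}g_d\|_{L^2}\le C/d$. Hence $e^{\gamma t}\sum_dv_d\sin(d\theta)$ is square integrable.

The difference $w_d-v_d$ has the form $be^{-dt}+b'e^{dt}$. Its product with $e^{\beta t}$ is in $L^2(0,\infty)$, so $b'=0$, and $b=0$ if $d\le\beta$. Its product with $e^{\gamma t}$ is in $L^2(-\infty,0)$, because $w_d$ vanishes there, so $b=0$ if $d>\gamma$. We conclude by summing the sine series of $w$, since $e^{-dt}\sin(d\theta)=\pm\phi_{-d}$.
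\end{proof}

\begin{proposition}[the model problem]\label{prop:model}
If a series $W$ solves $LS=F$ at infinity, then there are a function $S$ and coefficients $c_d\in\CC[\lambda]$ such that
\[
LS=F\ \text{ in }\Omega_1\qquad\text{and}\qquad S\sim W+\sum_{d\in D^-}c_d\,\Phi^\infty_{d,0}.
\]
\end{proposition}

\begin{proof}
\step1 Choose $M_0\ge1$ such that \eqref{eq:atinf} holds with $\beta=1$. By \eqref{eq:hardy} and the Lax--Milgram theorem, $LS=F$ has a solution $S\in W^{M_0}+V$. For $\beta\ge0$, call a series $X$ \emph{$\beta$-close} if it solves $LS=F$ at infinity and $r^{\beta-1}(S-X^M)\in L^2(\Omega_1)$ for all large $M$. Terms of degree $<-\beta$ do not affect this last condition. In particular $W$ is $0$-close, by \eqref{eq:hardy}.

\step2 Let $X$ be $\beta$-close and $w:=S-X^M$ with $M$ large. We claim that
\begin{equation}\label{eq:cacc}
r^\beta\nabla w\in L^2(\Omega_1),\qquad r^\beta w\in L^2(\Lambda_0),\qquad r^\beta w\in L^2(\Gamma_0).
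\end{equation}
Let $\psi:=r^\beta\chi_T$, so that $|\nabla\psi|\le Cr^{\beta-1}$ uniformly in $T$. Test the equation $Lw=G+g\,\delta_{\Gamma_0}$ against $\psi^2\bar w\in H^1_0(\Omega_1)$ and apply \eqref{eq:hardy} to $\psi w$:
\begin{align*}
\int_{\Omega_1}\mu|\nabla(\psi w)|^2
&=\int_{\Omega_1}\mu|\nabla\psi|^2|w|^2-\Re\int_{\Omega_1}G\psi^2\bar w-\Re\int_{\Gamma_0}g\psi^2\bar w\\
&\le C\|r^{\beta-1}w\|_{L^2}^2+C\big(\|r^{\beta+1}G\|_{L^2}+\|r^\beta g\|_{L^2}\big)\|\nabla(\psi w)\|_{L^2}.
\end{align*}
So $\|\nabla(\psi w)\|_{L^2}$ is bounded uniformly in $T$. Using \eqref{eq:hardy} again and letting $T\to\infty$, we get \eqref{eq:cacc}.

\step3 Pick $\gamma\in[\beta+\frac14,\beta+\frac12]\setminus D$. The trace bound in \eqref{eq:cacc} allows us to apply Lemma~\ref{lem:sector} to $\chi_\infty w|_\Omega$. With the resulting coefficients, let
\[
X':=X+\sum_{d\in D\cap(-\gamma,-\beta)}c_d\,\Phi^\infty_{d,0}.
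\]
This series solves $LS=F$ at infinity by Lemma~\ref{lem:formal}. For these $d$, the terms of $\Phi^\infty_{d,0}-\phi_d$ have degree at most $d-1<-\gamma$. Moreover $r^{\gamma-1}(w-\chi_\infty\sum c_d\phi_d)$ is square integrable: in the sector by Lemma~\ref{lem:sector}, and in the layer by \eqref{eq:cacc}, as $\phi_d=0$ there. So $X'$ is $\gamma$-close.

\step4 Starting from $W$, Step 3 produces $\beta_k$-close series $X_k$ with $\beta_k\ge k/4$. Each $c_d$ is chosen at one step only. The series $X:=W+\sum_{d\in D^-}c_d\Phi^\infty_{d,0}$ solves $LS=F$ at infinity and differs from $X_k$ only in degrees $<-\beta_k$. It is therefore $\beta$-close for every $\beta$, and Step 2 gives $S\sim X$.
\end{proof}

\begin{corollary}[corner profiles]\label{cor:profiles}
For $d'\in D^+$ and $j\in\N$, there are functions $\Sc_{d',j}$ and coefficients $c_{d,d',j}\in\CC[\lambda]$, $d\in D^-$, such that
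\[
L\Sc_{d',j}=-\omega^2\rho\,\Sc_{d',j-1}\qquad\text{and}\qquad
\Sc_{d',j}\sim\Psi_{d',j}:=\Phi^\infty_{d',j}+\sum_{i=0}^j\sum_{d\in D^-}c_{d,d',i}\,\Phi^\infty_{d,j-i}.
\]
\end{corollary}

\begin{proof}
Argue by induction on $j$. Let $W$ be $\Psi_{d',j}$ without its terms $i=j$. By Lemma~\ref{lem:formal}, it solves $LS=-\omega^2\rho\,\Sc_{d',j-1}$ at infinity. Proposition~\ref{prop:model} provides $\Sc_{d',j}$ and the $c_{d,d',j}$.
\end{proof}

\section{Construction of the asymptotic expansion}\label{sec:far}

\subsection{Inductive construction of the fields and amplitudes}

\begin{lemma}[separation of variables]\label{lem:FB}
Let $v$ be $H^1$ on $\Omega\cap\{\delta<r<R\}$ whenever $0<\delta<R<\Rs$. Assume that $(\Delta+k_0^2)v=0$ and $v|_{\partial\Omega}=0$ for $0<r<\Rs$, and that $r^Mv$ is $L^2$ near the corner for some $M$. Then $v=\sum_{d\in D}a_d\Phi_{d,0}$ for $r<\Rs$, where $a_d=O(R^{-d})$ as $d\to+\infty$ for every $R<\Rs$. Only finitely many $d<0$ occur, and none if $v$ is $H^1$ near the corner.
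\end{lemma}

\begin{proof}
For $d\in D^+$, the coefficient of $\sin d(\theta-\Theta)$ in the sine series of $v(r,\cdot)$ solves Bessel's equation. The corresponding term is thus $a_d\Phi_{d,0}+a_{-d}\Phi_{-d,0}$. Since $\Phi_{-d,0}$ behaves like $r^{-d}$, the assumption on $r^Mv$ forces $a_{-d}=0$ for $d\ge M+1$. If $v$ is $H^1$, Poincar\'e's inequality on arcs allows $M=-1$. Finally, the sine coefficients of $v(R,\cdot)$ are bounded, and $R^{-d}\gamma_dJ_d(k_0R)\to1$ as $d\to+\infty$ by \eqref{eq:Jbound}.
\end{proof}

\begin{proposition}[far-and-layer fields]\label{prop:far}
There are functions $\bu_p$ on $\Pi$ and amplitudes $a_{d,p}$, for $p\in\PP$ and $d\in D$, which are polynomials in $\lambda$ of degree bounded in terms of $p$ and satisfy the following.
\begin{enumerate}
\item $(\bu_p)$ solves \eqref{eq:sys}, except that $\mu_0(\Delta+k_0^2)\bu_0=f$ in $\Omega$.
\item For all $\delta>0$ and $m\in\N$, we have $\bu_p\in H^1(\Omega\cap\{r>\delta\})$ and $\partial_y\bu_p(\cdot,0^+)\in H^m(\delta,\infty)$.
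\item For $d\in D^-$,
\begin{equation}\label{eq:refl}
a_{d,p}=\sum_{d'\in D^+}\sum_{j\in\N}c_{d,d',j}\;a_{d',\,p+d-d'-2j}.
\end{equation}
\item For every $R<\Rs$ we have $a_{d,p}=O(R^{-d})$ as $d\to+\infty$, and
\begin{equation}\label{eq:modal}
\bu_p=\sum_{n\in\N}\sum_{d\in D}a_{d,p-n}\,\Phi_{d,n}\qquad\text{for }0<r<\Rs.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\PP$ is an increasing sequence, and we argue by induction on $p$. The sum \eqref{eq:refl} is finite and involves only earlier orders, so it defines $a_{d,p}$ for $d<0$. It vanishes unless $p+d\in\tau+\PP$, which leaves finitely many $d<0$. The part of \eqref{eq:modal} that is already known is
\[
h:=\sum_{n\ge1}\sum_{d\in D}a_{d,p-n}\Phi_{d,n}+\sum_{d\in D^-}a_{d,p}\Phi_{d,0}.
\]
By point 3 of Proposition~\ref{prop:modes}, this series and all its derivatives converge uniformly when $r$ stays in a compact subset of $(0,\Rs)$. So $h$ satisfies \eqref{eq:sysa} and \eqref{eq:sysc} for $r<\Rs$. By \eqref{eq:modal} at the orders $p-1$ and $p-2$, it also satisfies \eqref{eq:sysb} with the data $\bu_{p-1}$ and $\bu_{p-2}$.

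Define $\bu_p$ in $\Lambda$ by \eqref{eq:layer}, and let $g$ be its trace on $\Gamma$. Then $g\in H^m(\delta,\infty)$ for all $\delta$ and $m$, by point 2 at earlier orders. Since \eqref{eq:sysb} has a unique solution, $\bu_p=h$ in $\Lambda\cap\{r<\Rs\}$. In $\Omega$, set $\bu_p:=\chi_0h+v$, where $v\in H^1(\Omega)$ is the Lax--Milgram solution of
\[
(\Delta+k_0^2)v=\delta_{p,0}\,f/\mu_0-(\Delta+k_0^2)(\chi_0h)\ \text{ in }\Omega,\qquad
v=(1-\chi_0)g\ \text{ on }\Gamma,\qquad v=0\ \text{ on }\Sigma_\Omega.
\]
These data are admissible because they vanish near the corner. This gives point 1.

For point 2, we use regularity at a flat boundary \cite[Section 8.4]{GT01}: an $H^1$ solution of $(\Delta+k_0^2)u=0$ in a rectangle, with an $H^m$ trace on one side, is $H^m$ away from the three other sides, with the corresponding estimate. Sum the squares of these estimates over equally spaced translates of a small rectangle along $\Gamma$, avoiding $\operatorname{supp}f$. It follows that $\bu_p$ is in every $H^m$ on a thin half-strip above $(\delta,\infty)\times\{0\}$.

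Finally, $\bu_p-h$ is $H^1$ near the corner in $\Omega$, and it solves the homogeneous Dirichlet problem for $r<\Rs$. Lemma~\ref{lem:FB} writes it as $\sum_{d\in D^+}a_{d,p}\Phi_{d,0}$. This defines the remaining amplitudes and proves point 4.
\end{proof}

We define the far fields and the corner fields by
\begin{equation}\label{eq:fields}
\sum_\ell\lambda^\ell u_{p,\ell}:=\bu_p|_\Omega,\qquad\qquad
S_q:=\sum_{d'\in D^+}\sum_{j\in\N}a_{d',\,q-d'-2j}\;\Sc_{d',j}\quad(q\in\PP).
\end{equation}
The last sum is finite, and $LS_q=-\omega^2\rho\,S_{q-2}$. Both kinds of fields are described by the table of finite sums
\[
w_{p,q}:=\sum_{d-n+2j=q-p}a_{d,p-n}\,\varphi_{d,n,j}\ \in\A_{q-p}[\lambda].
\]
Since $a_{d,p}=0$ unless $p\in\PP$ and $p+d\in\tau+\PP$, we have $w_{p,q}=0$ unless $p\in\PP$ and $q\in\tau+\PP$.

\begin{lemma}[rows and columns]\label{lem:table}
We have $S_q\sim\sum_p\tilde w_{p,q}$. For $N\ge0$ and $i,k\in\N$, we have in $\Omega$ and in $\Lambda$
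\begin{equation}\label{eq:row}
\partial_r^i\partial_\theta^k\Big(\bu_p-\sum_{q\le N}w_{p,q}\Big)=O(r^{N-p-i})\qquad\text{as }r\to0.
\end{equation}
\end{lemma}

\begin{proof}
Corollary~\ref{cor:profiles} and \eqref{eq:refl} give
\begin{equation}\label{eq:col}
S_q\ \sim\ \sum_{d'\in D^+}\sum_ja_{d',\,q-d'-2j}\,\Psi_{d',j}
=\sum_{d\in D}\sum_ja_{d,\,q-d-2j}\,\Phi^\infty_{d,j}=\sum_p\tilde w_{p,q}.
\end{equation}
In \eqref{eq:modal}, only $n\le p$ occurs. By point 3 of Proposition~\ref{prop:modes}, the modes with $d\ge N+p+i+1$ contribute $O(r^{N-p-i})$ in total. The other modes are finitely many, and by point 2 their terms of degree $>N-p$ contribute $O(r^{N-p-i})$ as well. The terms that remain add up to $\sum_{q\le N}w_{p,q}$.
\end{proof}

For $N=0$ the sum in \eqref{eq:row} is empty, so
\begin{equation}\label{eq:size}
\partial_r^i\partial_\theta^k\bu_p=O(r^{-p-i})\qquad\text{as }r\to0.
\end{equation}

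\subsection{Direct characterization of the far fields}

\begin{proof}[Proof of Theorem~\ref{th:main}, point 2]
Taking $N=p+1$ in \eqref{eq:row} shows that $u_{p,\ell}\in H^1(\Omega)+\chi_0\A(\Omega)$. The first three lines of \eqref{eq:rec} follow from Proposition~\ref{prop:far} and from \eqref{eq:layer} at $Y=0$.

\underline{Corner condition:} By \eqref{eq:row}, $\sigma_d(\bu_{q-d})=\sigma_d(w_{q-d,q})$ for all $d\in D$. Write the term of degree $d$ of $\Psi_{d',j}$ as $\tilde\varphi$, and let $t_{d,d',j}:=\sigma_d(\varphi)\in\CC[\lambda]$. Then \eqref{eq:col} gives
\begin{equation}\label{eq:sigma}
\sigma_d(\bu_{q-d})=\sum_{d'\in D^+}\sum_jt_{d,d',j}\;a_{d',\,q-d'-2j}.
\end{equation}
Consider the matrices $B_j^\pm:=(t_{d,d',j})_{d\in D^\pm,\,d'\in D^+}$. We have $t_{d,d',j}=0$ for $d>d'+2j$, and $t_{d',d',0}=1$. So each $B_j^+$ preserves finitely supported sequences, and $B_0^+$ is invertible on them, being triangular with unit diagonal. We can thus define matrices $K_j$ and numbers $\kappa$, independent of $f$, by the identity of power series
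\begin{equation}\label{eq:kappa}
\sum_jK_jz^j:=\Big(\sum_jB_j^-z^j\Big)\Big(\sum_jB_j^+z^j\Big)^{-1},\qquad
\sum_\ell\kappa_{d,d',j,\ell}\,\lambda^\ell:=(K_j)_{d,d'}.
\end{equation}
Let $s_q^\pm:=(\sigma_d(\bu_{q-d}))_{d\in D^\pm}$ and $b_q:=(a_{d',q-d'})_{d'\in D^+}$. The sequence $b_q$ is finitely supported, and it is zero for $q<0$. Equation \eqref{eq:sigma} reads $s_q^\pm=\sum_jB_j^\pm b_{q-2j}$, hence $s_q^-=\sum_jK_js^+_{q-2j}$. Taking $q=p+d$ and the coefficient of $\lambda^\ell$ gives the last line of \eqref{eq:rec}.

\underline{Uniqueness:} Let $v\in H^1(\Omega)+\chi_0\A(\Omega)$ solve \eqref{eq:rec} with zero right-hand sides. By Lemma~\ref{lem:FB}, $v=\sum a_d\Phi_{d,0}$ near the corner, and the sum over $d>0$ is $H^1$ there by Proposition~\ref{prop:modes}. If some $d<0$ had $a_d\ne0$, the smallest one would give $\sigma_d(v)=a_d\ne0$. So $v\in H^1_0(\Omega)$, and $v=0$ by coercivity.
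\end{proof}

\section{Error estimates}\label{sec:error}

Let $N\ge0$, $\lambda:=\ln\varepsilon$ and $\eta:=\sqrt\varepsilon$, with $\varepsilon$ small. Reading $\bu_p$ with $Y=y/\varepsilon$ in the layer, we set
\[
u^{\rm far}:=\sum_{p\le N}\varepsilon^p\bu_p,\qquad
u^{\rm cor}:=\sum_{q\le N}\varepsilon^qS_q(\cdot/\varepsilon),\qquad
u_{\varepsilon,N}:=(1-\chi_\eta)\,u^{\rm far}+\chi_\eta\,u^{\rm cor}\ \in H^1_0(\Omega_\varepsilon).
\]
The next estimate has the same rate as \cite[Theorem 5.4.2]{Bau26}.

\begin{theorem}[error in the whole domain]\label{th:global}
For every $N\ge0$, we have $\|u_\varepsilon-u_{\varepsilon,N}\|_{H^1(\Omega_\varepsilon)}=O(\varepsilon^{N/2-2})$ as $\varepsilon\to0$.
\end{theorem}

\begin{proof}
In this proof, $\lesssim$ hides a constant and a fixed power of $|\ln\varepsilon|$. We have
\[
A_\varepsilon u_{\varepsilon,N}-f=(1-\chi_\eta)(A_\varepsilon u^{\rm far}-f)+\chi_\eta A_\varepsilon u^{\rm cor}+[A_\varepsilon,\chi_\eta](u^{\rm cor}-u^{\rm far}).
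\]
By \eqref{eq:stab}, it is enough to show that each of the three terms is $\lesssim\eta^{N-3}$ in $H^{-1}(\Omega_\varepsilon)$.

\underline{Far zone:} By \eqref{eq:sys}, $A_\varepsilon u^{\rm far}-f$ consists, for $r>\eta/2$, of the densities
\[
\mu_1\sum_{N-2<p\le N}\varepsilon^p(\partial_x^2+k_1^2)\bu_p\ \text{ in the layer},\qquad\quad
\mu_0\sum_{N-1<p\le N}\varepsilon^p\,\partial_y\bu_p(\cdot,0^+)\ \text{ on }\Gamma.
\]
Use \eqref{eq:size} near the corner, and \eqref{eq:layer} with point 2 of Proposition~\ref{prop:far} away from it. As the layer has thickness $\eta^2$, each term of either sum has $L^2$ norm $\lesssim\eta^{2p}\eta^{-p-1}\le\eta^{N-3}$. By \eqref{eq:hardy} and scaling, the trace map from $H^1_0(\Omega_\varepsilon)$ to $L^2(\Gamma\cap\{r>\eta/2\})$ is bounded uniformly in $\varepsilon$. This gives the bound in $H^{-1}$.

\underline{Corner zone:} Since $\tilde w_{p,q}$ has degree $q-p\le q$, Lemma~\ref{lem:table} gives, as $T\to\infty$,
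\begin{equation}\label{eq:colest}
\|S_q\|_{L^2(\{r<T\})}=O(T^{q+2}),\qquad
\Big\|S_q-\sum_{p\le N}\tilde w_{p,q}\Big\|_{H^1(\{T/2<r<T\})}=O(T^{q-N+1}).
\end{equation}
Now $A_\varepsilon u^{\rm cor}=\omega^2\sum_{N-2<q\le N}\varepsilon^q(\rho S_q)(\cdot/\varepsilon)$. With $T=1/\eta$, the $L^2$ norm of each term on $\{r<\eta\}$ is $\lesssim\varepsilon^{q+1}\eta^{-q-2}=\eta^q\le\eta^{N-2}$.

\underline{Matching zone:} Let $\mathcal C:=\Omega_\varepsilon\cap\{\eta/2<r<\eta\}$. By \eqref{eq:scale}, the truncated rows and the truncated columns have the same sum
\[
w:=\sum_{p,q\le N}\varepsilon^pw_{p,q}=\sum_{p,q\le N}\varepsilon^q\,\tilde w_{p,q}(\cdot/\varepsilon).
\]
A first derivative on $\mathcal C$ costs at most $\eta^{-2}$, so \eqref{eq:row} gives $\|u^{\rm far}-w\|_{H^1(\mathcal C)}\lesssim\sum_{p\le N}\eta^{2p}\eta^{N-p-2}\lesssim\eta^{N-2}$. In two dimensions, shrinking a domain by the factor $\varepsilon$ does not increase $H^1$ norms. So \eqref{eq:colest} gives $\|u^{\rm cor}-w\|_{H^1(\mathcal C)}\lesssim\sum_{q\le N}\eta^{2q}\eta^{N-q-1}\lesssim\eta^{N-1}$. Finally,
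\[
[A_\varepsilon,\chi_\eta]v=\dv\big(\mu(\cdot/\varepsilon)\,v\nabla\chi_\eta\big)+\mu(\cdot/\varepsilon)\nabla\chi_\eta\cdot\nabla v
\]
has $H^{-1}$ norm at most $C\eta^{-1}\|v\|_{H^1(\mathcal C)}$. For $v=u^{\rm cor}-u^{\rm far}$, this is $\lesssim\eta^{N-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, point 1]
Take $N:=2P+4$. Since $\eta\le\delta$, we have $u_{\varepsilon,N}=u^{\rm far}$ on $\Omega^\delta:=\Omega\cap\{r>\delta\}$, so $\|u_\varepsilon-u^{\rm far}\|_{H^1(\Omega^\delta)}\le C\varepsilon^P$ by Theorem~\ref{th:global}. It remains to bound the terms of $u^{\rm far}$ with $P\le p\le N$.

We have $\|u_{p,\ell}\|_{H^1(\Omega^\delta)}\le C\delta^{-p}$. For $p>0$ this follows from \eqref{eq:size} and point 2 of Proposition~\ref{prop:far}. For $p=0$ it holds because $h=0$ in the construction, so that $\bu_0\in H^1(\Omega)$. The terms with $p=P$ are thus bounded by the right-hand side of \eqref{eq:main}. So are those with $p>P$, because $(\varepsilon/\delta)^{p-P}\le\varepsilon^{(p-P)/2}$ absorbs every power of $\ln\varepsilon$. This proves \eqref{eq:main}. For the last assertion, apply \eqref{eq:main} with the smallest element of $\PP$ greater than $P$.
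\end{proof}

\section{Conclusion}

Writing both expansions with common amplitudes reduces the matching to the rearrangement \eqref{eq:col}. The Kondrat'ev analysis is replaced by Proposition~\ref{prop:model} at infinity and by Lemma~\ref{lem:FB} at the corner. The proof also yields the convergent modal decomposition \eqref{eq:modal}. Its counterpart \cite[Theorem 7.1.1]{Bau26} takes a separate chapter, with modes that are normalized differently and are known only as series in the resonant case. The modes \eqref{eq:mode} are finite combinations of Bessel functions and their derivatives with respect to the order, for every angle. We have not revisited the numerical methods or the effective models of \cite[Chapters 8 and 9]{Bau26}.

\begin{thebibliography}{CDDM24}\small

\bibitem[AL87]{AL87} M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

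\bibitem[Bau24]{Bau24} C. Baudet. Asymptotic analysis at any order of Helmholtz's problem in a corner with a thin layer: an algebraic approach. arXiv:2405.12883.

\bibitem[Bau26]{Bau26} C. Baudet. \emph{Diffraction of waves by finite thin coatings: asymptotic expansion and effective models}. PhD thesis, 2026. arXiv:2610.13680.

\bibitem[BL96]{BL96} A. Bendali and K. Lemrabet. The effect of a thin coating on the scattering of a time-harmonic wave for the Helmholtz equation. \emph{SIAM J. Appl. Math.} 56 (1996), 1664--1693.

\bibitem[CCDV06]{CCDV06} G. Caloz, M. Costabel, M. Dauge and G. Vial. Asymptotic expansion of the solution of an interface problem in a polygonal domain with thin layer. \emph{Asymptot. Anal.} 50 (2006), 121--173.

\bibitem[CD94]{CD94} M. Costabel and M. Dauge. Stable asymptotics for elliptic systems on plane domains with corners. \emph{Comm. Partial Differential Equations} 19 (1994), 1677--1726.

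\bibitem[CDDM24]{CDDM24} M. Costabel, M. Dalla Riva, M. Dauge and P. Musolino. Dirichlet problem on perturbed conical domains via converging generalized power series. arXiv:2408.02387.

\bibitem[DSS15]{DSS15} B. Delourme, K. Schmidt and A. Semin. When a thin periodic layer meets corners: asymptotic analysis of a singular Poisson problem. arXiv:1506.06964.

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem[Ili92]{Ili92} A. M. Il'in. \emph{Matching of Asymptotic Expansions of Solutions of Boundary Value Problems}. American Mathematical Society, 1992.

\bibitem[JRS22]{JRS22} M. Josien, C. Raithel and M. Sch\"affner. Stochastic homogenization and geometric singularities: a study on corners. arXiv:2201.09938.

\bibitem[MNP00]{MNP00} V. Maz'ya, S. Nazarov and B. Plamenevskij. \emph{Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}. Birkh\"auser, 2000.

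\bibitem[ON99]{ON99} A. V. Osipov and A. N. Norris. The Malyuzhinets theory for scattering from wedge boundaries: a review. \emph{Wave Motion} 29 (1999), 313--340.

\bibitem[Wat44]{Wat44} G. N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
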